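\documentclass[twoside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\O{{\mathscr O}}
\def\M{{\mathscr M}}
\def\W{{\mathscr W}}
\def\D{{\mathscr D}}
\def\F{{\mathscr F}}
\def\Cs{{\mathscr C}}
\def\E{{\mathscr E}}
\def\eu{\epsilon}
\def\f{\varphi}
\def\l{\lambda}
\def\L{\varLambda}
\def\G{\varGamma}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ssm{\smallsetminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title[Fuchsian equivalence at an arbitrary singularity]{On Fuchsian equivalence of higher order equations\\ at an arbitrary singular point}
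\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanny and Yakovenko introduced the Fuchsian equivalence of linear differential operators and found a polynomial normal form for Fuchsian operators. We remove the assumption that the operator is Fuchsian. Every operator is formally equivalent to a product of irreducible polynomial factors, and the irregular part of this product is unique, even in the presence of resonances and ramification. In the nonresonant case its moduli are counted by the $\delta$-invariant of a plane curve.

We also describe the analytic classes inside each formal class, and list all collections of exponents for which there are no formal moduli. For Fuchsian operators moduli first occur in order six.
\end{abstract}

\maketitle

\section{Local classification of scalar linear equations}

\subsection{Operators and conjugacies}
Let $\O$ be one of the rings $\C\{t\}$ and $\C[[t]]$; we speak accordingly of the \emph{analytic} and the \emph{formal} category. Let $\M$ be its field of fractions, and put
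\[
\eu=t\tfrac{d}{dt},\qquad \W=\M[\eu],\qquad \D=\O[\eu],\qquad \D_j=\{P\in\D:\ord P\le j\}.
\]
Setting $t=0$ in the coefficients gives a ring homomorphism $\E\colon\D\to\C[\eu]$ with kernel $t\D$, the \emph{Euler part}. An operator $L\in\D$ is \emph{primitive} if $\E(L)\ne0$. Any homogeneous linear equation is given by a primitive operator, unique up to a left factor from $\O^\times$. The operators to be classified are always primitive and are considered up to such a factor.

A primitive operator is \emph{Fuchsian} if $\deg\E(L)=\ord L$, and \emph{irregular} otherwise. It is \emph{purely irregular} if $\E(L)$ is constant. The following relation was introduced by Tanny and Yakovenko \cite[\S3.2]{TY}. It refines the classical Weyl equivalence, that is, isomorphism of the modules $\W/\W L$.

\begin{Def}
Let $L,M$ have the same order. A \emph{conjugacy of order $m$} from $L$ to $M$ is a pair of Fuchsian operators $H,K$ of order $m$ with
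\[
MH=KL,\qquad \gcd(\E(H),\E(L))=1.
\]
If one exists, we write $L\to M$. The equivalence relation generated by $\to$ is called \emph{$\F$-equivalence} and denoted by $\sim$.
\end{Def}

On Fuchsian operators $\to$ is already an equivalence relation \cite[Theorem 5]{TY}. In general it is not symmetric.

\begin{Ex}
For $L_a=t(\eu-a)-1$ we have $L_{a-1}(\eu-a)=(\eu-a)L_a$, so $L_a\to L_{a-1}$. By Lemma~\ref{lem:shift} below there is no conjugacy in the opposite direction.
\end{Ex}

Our normal form does not depend on this symmetrization: it can be reached by a single conjugacy, see Remark~\ref{rem:single}.

\subsection{Earlier results}
The main theorem of \cite{TY} (Theorems 7 and 8 there; we follow the arXiv numbering) concerns a Fuchsian operator whose Euler part has the roots $\beta_1,\dots,\beta_p$, with roots that differ by integers listed in nondecreasing order. In either category such an operator is $\F$-equivalent to a product
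\begin{equation}\label{ty}
P=(\eu-\beta_1+b_1(t))\cdots(\eu-\beta_p+b_p(t)),\qquad
\supp b_i\subseteq\N\cap\{\beta_j-\beta_i\}_{j}.
\end{equation}
Here $\N=\{1,2,\dots\}$, and $\supp$ is the set of powers of $t$ that occur in a series.

Two questions are left open in \cite{TY}. One is the formal and analytic classification of irregular operators, where a new form of the Stokes phenomenon is predicted \cite[\S3.2]{TY}. The other is whether the form \eqref{ty}, which is not unique, contains moduli \cite[\S5.7]{TY}. The sequel by Mezuman and Yakovenko \cite{MY} treats the formal factorization of irregular operators, but not their classification.

More is known about systems. Kleptsyn and Rabinovich \cite{KR} reduced the holomorphic classification of Fuchsian systems to the conjugacy of nilpotent matrices by block triangular ones. Strictly triangular $n\times n$ matrices have finitely many classes under triangular conjugacy exactly when $n\le5$ (Kashin, see \cite{HR}). Boos and Bulois \cite{BB} solved the finiteness problem for the whole nilpotent cone of a parabolic subalgebra. The meromorphic classification of irregular systems is classical \cite{BV,PS}.

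\subsection{Goals of the paper and main results}
We answer both questions. The first step is to identify $\F$-equivalence with the holomorphic gauge equivalence of suitably prolonged companion systems (Theorem~\ref{thm:gauge}).

The principal result is Theorem~\ref{thm:main}. Every operator is formally equivalent to a product $PQ$, where $P$ is as in \eqref{ty} and $Q$ is a product of $s$ irreducible irregular operators with polynomial coefficients. Once the exponents are fixed, the class of $P$ and \emph{the operator $Q$ itself} form a complete system of invariants. Without resonances $Q$ contains exactly $\delta-s+1$ free parameters. Here $\delta$ is given by an explicit formula; when the polar parts of the $s$ factors are distinct, it is the $\delta$-invariant of a plane curve built from them.

The class of $P$ is described by flags of finite-dimensional modules (Proposition~\ref{prop:flags}). Theorem~\ref{thm:finite} lists all collections of exponents, Fuchsian or not, which carry only finitely many formal classes. In particular, moduli first occur in order six for Fuchsian operators and in order two for irregular ones.

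Theorem~\ref{thm:stokes} gives the analytic classification. For a nonresonant purely irregular operator \emph{each Stokes multiplier separately} is an invariant, whereas Weyl equivalence detects the Stokes matrices only up to simultaneous conjugation. The same theorem gives the exact range in which the convergence theorem of \cite{TY} holds.

\section{Exponents and lattices}

\subsection{Exponents}
Let $v$ be the order in $t$ on the field of formal Puiseux series. A \emph{polar part} is a finite linear combination $\f$ of negative rational powers of $t$. Let $\kappa(\f)$ be its pole order and $q(\f)$ the least common denominator of the powers, with $\kappa(0)=0$ and $q(0)=1$. Then $\f$ has exactly $q(\f)$ Galois conjugates.

For a nonzero operator $P$ with Puiseux coefficients, substitute $\eu+\f$ for $\eu$ and expand in powers of $t$, written on the left:
\[
P(t,\eu+\f)=t^{w_\f(P)}\chi_{\f,P}(\eu)+\cdots,\qquad 0\ne\chi_{\f,P}\in\C[\eu].
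\]
The sums $\f+\rho$ with $\chi_{\f,P}(\rho)=0$ are the (generalized) \emph{exponents} of $P$, cf.~\cite{vH}. Counted with multiplicities, they form the \emph{spectrum}. An exponent is \emph{regular} if $\f=0$. The rule $\eu t^w=t^w(\eu+w)$ gives
\begin{equation}\label{prod}
w_\f(PQ)=w_\f(P)+w_\f(Q),\qquad
\chi_{\f,PQ}(x)=\chi_{\f,P}(x+w_\f(Q))\,\chi_{\f,Q}(x).
\end{equation}

Over the Puiseux field any operator of order $n$ factors as $a(\eu-\mu_1)\cdots(\eu-\mu_n)$, see \cite[Chapter 3]{PS}. Let $\psi_j$ be the polar part of $\mu_j$. By \eqref{prod} the spectrum consists of $n$ exponents with the polar parts $\psi_1,\dots,\psi_n$, and
\begin{equation}\label{weight}
w_\f(P)=w_0(P)+\sum_{j=1}^n\bigl(\kappa(\psi_j)-\kappa(\f-\psi_j)\bigr).
\end{equation}
If $P\in\W$, the spectrum is Galois invariant. Such a $P$ lies in $\D$ when $w_0(P)\ge0$, and is primitive when $w_0(P)=0$; in the latter case $\chi_{0,P}=\E(P)$.

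By the \emph{shift by $m$} of a spectrum we mean the replacement of each exponent $\f+\rho$ with $\f+\rho-m\kappa(\f)$.

\begin{Lem}\label{lem:shift}
A conjugacy of order $m$ shifts the spectrum by $m$.
\end{Lem}

\begin{proof}
Let $MH=KL$ and $\f\ne0$. The polynomials $\chi_{\f,H},\chi_{\f,K}$ are constant, and $w_\f(H)=-m\kappa(\f)$. By \eqref{prod}, $\chi_{\f,M}(x-m\kappa(\f))$ is proportional to $\chi_{\f,L}(x)$. For $\f=0$, coprimality implies that $\E(L)$ divides $\E(M)$. Their degrees agree, since both spectra have the same size.
\end{proof}

\subsection{Companion lattices}
A \emph{module} is a left $\W$-module $V$ of finite dimension $n$ over $\M$. A \emph{lattice} is the $\O$-span of a basis of $V$. The matrix of $\eu$ in a basis defines a linear system. Isomorphism of pairs (module, lattice) is the same as holomorphic gauge equivalence of these systems.

The \emph{operator of} a cyclic vector $e\in V$ is the primitive generator $L$ of its annihilator. The lattice $\L(e)=\D_{n-1}e$ corresponds to the companion system of $L$. For any lattice put
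\[
\L^+=\L+\eu\L,\qquad \L^-=\{y\in\L:\eu y\in\L\}.
\]
Define an increasing chain of lattices $F_j=F_j(e)$, $j\in\Z$, by
\[
F_j=\D_je\quad(j\ge n-1),\qquad F_{j-1}=F_j^-\quad(j\le n-1).
\]
The upper half of this chain, where $F_{j+1}=F_j^+$, goes back to G\'erard and Levelt \cite{GL}. Note that $e\in F_0$ and $\eu F_j\subseteq F_{j+1}$.

Since $\C[\eu]$ has no zero divisors, the Gauss lemma holds: for primitive $L$,
\begin{equation}\label{gauss}
\W L\cap\D=\D L.
\end{equation}

\begin{Lem}\label{lem:chain}
Let $k$ be the order of vanishing of the leading coefficient of $L$.
\begin{enumerate}
\item For $j\ge n$ the coefficient of $\eu^j$ identifies $F_j/F_{j-1}$ with $\O/t^k\O$. Moreover, $F_{j-1}=F_j^-$ for all $j$. Hence any one $F_j$ with $j\ge n-1$ determines the whole chain.
\item Let $V'\subseteq V$ be a submodule, $\bar e$ the image of $e$ in $V/V'$, and $R$ the operator of $\bar e$. Then $V'=\W Re$ and $F_j(e)\cap V'=F_{j-\ord R}(Re)$ for all $j$. In particular, $\L(e)\cap V'=\L(Re)$.
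\item If $\L(f)=\L(e)$, then $f\in F_0(e)$, and $\L(\bar f)=\L(\bar e)$ in any quotient.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $P\in\D_j$, $j\ge n$. By \eqref{gauss}, $Pe\in F_{j-1}$ if and only if $P\in\D_{j-1}+\D_{j-n}L$. This means that the coefficient of $\eu^j$ in $P$ is divisible by $t^k$. The map $F_j/F_{j-1}\to F_{j+1}/F_j$ induced by $\eu$ is thus the identity of $\O/t^k\O$. Its injectivity says that $F_j^-=F_{j-1}$.

(2) We have $Pe\in V'$ if and only if $P\in\W R$. For $j\ge n-1$ the claim follows from \eqref{gauss}. It extends to smaller $j$ because $(\L\cap V')^-=\L^-\cap V'$.

(3) By (1), $f\in F_0(f)=F_0(e)$. In a quotient we have $F_{n-1}(\bar f)=F_{n-1}(\bar e)$, and (1) applies again.
\end{proof}

\section{Fuchsian equivalence and gauge equivalence}

\subsection{The criterion}
For $L$ of order $n$ and $m\ge0$ put
\[
\Cs_m(L)=(\W/\W L,\ F_{n-1+m}(e)),
\]
where $e$ is the class of $1$. We call this pair the $m$th \emph{prolongation} of the companion system $\Cs_0(L)$. If $L$ is Fuchsian, all prolongations coincide.

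\begin{Thm}\label{thm:gauge}
In either category the following conditions are equivalent:
\begin{enumerate}
\item $L\sim M$;
\item $L\to N$ and $M\to N$ for some $N$;
\item $\Cs_a(L)\simeq\Cs_b(M)$ for some $a,b\ge0$.
\end{enumerate}
Furthermore, $\Cs_0(L)\simeq\Cs_0(M)$ if and only if $L\sim M$ and the spectra of $L,M$ are equal.
\end{Thm}

The proof rests on the next lemma. Its first half extends the Sylvester argument of \cite[Lemma 2]{TY} to irregular $L$.

\begin{Lem}\label{lem:conj}
Let $L$ be the operator of $e\in V$.
\begin{enumerate}
\item Let $H$ be Fuchsian of order $m$, with $\E(H)$ prime to $\E(L)$. Then $f=He$ is cyclic and $\L(f)=F_{n-1+m}(e)$. The operator $M$ of $f$ satisfies $MH=KL$ with a Fuchsian $K$.
\item If $\L(f)=F_{n-1+m}(e)$ and $m\ge n$, then $f=He$ with $H$ as in \textup{(1)}.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Consider the map
\[
\D_{n-1}\oplus\D_{m-1}\to\D_{n-1+m},\qquad (A,B)\mapsto AH+BL,
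\]
of free $\O$-modules of equal rank. It is injective modulo $t$: if $\E(A)\E(H)+\E(B)\E(L)=0$, then $\E(H)$, of degree $m$, divides $\E(B)$, so $\E(B)=\E(A)=0$. Hence the map is bijective, and $\D_{n-1}f=\D_{n-1+m}e$.

By \eqref{gauss}, $MH=KL$ with $K\in\D$. By Lemma~\ref{lem:chain}(1), the leading coefficients of $L$ and $M$ both vanish to the order $\dim_\C\L(f)^+/\L(f)$. Therefore the leading coefficient of $K$ is invertible.

(2) We have $f\in F_0(f)=F_m(e)$, so $f=He$ with $H\in\D_m$. If $k>0$, then $\eu^{n-1}f$ generates $F_{n-1+m}/F_{n-2+m}\simeq\O/t^k\O$, so the coefficient of $\eu^m$ in $H$ is invertible. If $k=0$, we make it invertible by adding a constant multiple of $\eu^{m-n}L$ to $H$. Finally, $e\in\D f$ gives $1\in\D H+\D L$, so the Euler parts are coprime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
In (3) we may increase $a$ and $b$ by the same amount, so (3) is an equivalence relation. It contains $\to$ by Lemma~\ref{lem:conj}(1). Thus (1) implies (3).

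Assume (3), with $a,b\ge n$. Choose $c$ with $\E(L)(c)\ne0$, and let $N$ be the operator of $(\eu-c)^ae$. By Lemma~\ref{lem:conj} there are conjugacies $L\to N$ and $M\to N$ of orders $a$ and $b$. This gives (2), which implies (1).

If $\Cs_0(L)\simeq\Cs_0(M)$, we can take $a=b=n$, and the spectra are equal by Lemma~\ref{lem:shift}. Conversely, let the spectra be equal, and let the conjugacies in (2) have orders $a,b$. Then $\Cs_a(L)\simeq\Cs_b(M)$, which settles the Fuchsian case. In the irregular case different shifts of a spectrum are different, so $a=b$. Now apply Lemma~\ref{lem:chain}(1).
\end{proof}

Spectra of equivalent operators differ by an integer shift, and every positive shift is realized by a conjugacy. It therefore suffices to classify operators with a \emph{fixed spectrum}.

\subsection{Separation of the Fuchsian part}
From here until \S\ref{sec:conv} we work in the formal category. Every module is a direct sum $V=V'\oplus V''$ of a regular and a purely irregular module. The operators of all cyclic vectors of such modules are Fuchsian and purely irregular, respectively, and there are no nonzero homomorphisms between modules of the two kinds \cite[Chapter 3]{PS}.

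\begin{Prop}\label{prop:split}
Any operator is a product $PQ$ with $P$ Fuchsian and $Q$ purely irregular. Its spectrum is the union of their spectra. Two such products $PQ$, $\tilde P\tilde Q$ with the same spectrum are equivalent if and only if $P\sim\tilde P$ and $Q\sim\tilde Q$.
\end{Prop}

\begin{proof}
Write $e=e'+e''\in V'\oplus V''$. Take for $Q$ the operator of $e''$, and for $P$ that of $Qe=Qe'$. Every factorization of the stated kind arises in this way. The claim about spectra follows from \eqref{prod}.

The $\O$-module $X=\D e'$ is finitely generated, because the operator of $e'$ is Fuchsian. Since $\E(Q)$ is a nonzero constant, $X=\D Qe'+tX$. By the Nakayama lemma, $X=\D Qe=\L(Qe)\subseteq\L(e)$. The projection of $\L(e)$ to $V'$ lies in $X$, so
\[
\L(e)=\L(Qe)\oplus F_{n-1}(e'').
\]
Isomorphisms respect the two summands. It remains to use Lemma~\ref{lem:chain}(1) and Theorem~\ref{thm:gauge}.
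\end{proof}

\section{Formal normal form}

\subsection{Elementary operators}
Let $\l=\f+a+r$, where $\f$ is a polar part, $q=q(\f)$, $a\in\C$ and $r\in t^{1/q}\C[[t^{1/q}]]$. Denote by $V_\l$ the $q$-dimensional module $\C((t^{1/q}))$ on which $\eu$ acts by $u\mapsto tu'+\l u$. A nonzero $P\in\W$ acts on it by
\begin{equation}\label{lead}
P(t^x+\cdots)=\chi_{\f,P}(x+a)\,t^{x+w_\f(P)}+\cdots.
\end{equation}
If $\ord P<q$, then $\chi_{\f,P}$ is constant, since the spectrum is Galois invariant. Hence $V_\l$ is irreducible.

Let $L_\l$ be the operator of $1\in V_\l$. By \eqref{lead}, its spectrum consists of the $q$ conjugates of $\f+a$, and its kernel in $V_\l$ is $\C$. We fix the invertible left factor of each $L_\l$ once and for all. For $q=1$ we take $L_\l=t^{\kappa(\f)}(\eu-\l)$. Whenever $r$ is a finite sum we take $L_\l$ with polynomial coefficients; this is possible because the vectors $\eu^j1$ then lie in $\C(t^{1/q})$.

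If $u=1+ct^l+\cdots$ with $l>0$, then multiplication by $u$ is an isomorphism $V_\mu\to V_\l$ preserving $v$, where
\begin{equation}\label{unit}
\mu=\l+tu'/u=\l+cl\,t^l+\cdots.
\end{equation}
Thus $L_\mu$ is the operator of $u\in V_\l$, and its kernel in $V_\l$ is $\C u$.

\subsection{The main theorem}\label{sec:main}
Fix a spectrum. Choose one representative from each Galois orbit of irregular exponents, repeated according to multiplicity:
\[
\f_1+\rho_1,\ \dots,\ \f_s+\rho_s,\qquad q_i=q(\f_i),\quad\kappa_i=\kappa(\f_i)>0.
\]
We choose conjugate polar parts to be equal. We order the list so that $\operatorname{Re}\rho_i\le\operatorname{Re}\rho_j$ whenever $i<j$ and $\f_i=\f_j$.

Let $\G_i$ be the set of values of $v$ on the nonzero elements of the ring $\C[[t]][1/\f_i]$. It is the semigroup of the plane branch $z=1/\f_i(t)$, and it omits a finite number $\delta_i$ of elements of $q_i^{-1}\Z_{\ge0}$. Put
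\[
N_i=\sum_{j>i}\ \sum_{\psi}\bigl(\kappa_i+\kappa_j-\kappa(\f_i-\psi)\bigr),\qquad
w_i=N_i-\kappa_i\sum_{j>i}q_j,
\]
where $\psi$ runs over the conjugates of $\f_j$. Each summand of $N_i$ is positive. By \eqref{weight}, $w_i=\sum_{j>i}w_{\f_i}(L_{\f_j})$, so $w_i,N_i\in q_i^{-1}\Z$. Define the finite sets of \emph{gaps} and \emph{resonances},
\[
G_i=q_i^{-1}\N\ssm(N_i+\G_i),\qquad
J_i=q_i^{-1}\N\cap\{\rho_j-\rho_i:\f_j=\f_i\}.
\]
We have $|G_i|=\delta_i+q_iN_i-1$ for $i<s$, and $|G_s|=\delta_s$. So for $s\ge1$
\begin{equation}\label{delta}
\sum_{i=1}^s|G_i|=\delta-s+1,\qquad\text{where}\quad\delta=\sum_{i=1}^s(\delta_i+q_iN_i).
\end{equation}
If the $\f_i$ are distinct, then $\delta$ is the $\delta$-invariant of the curve germ
\begin{equation}\label{curve}
C=\bigcup_i\{z=1/\f_i(t)\}\subset(\C^2,0).
\end{equation}
Indeed, $\kappa_i+\kappa_j-\kappa(\f_i-\psi)=v(1/\f_i-1/\psi)$, so $q_iN_i$ is the intersection number of the $i$th branch with the later ones.

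An \emph{ordered product} is an operator
\begin{equation}\label{nf}
Q=L_{\l_1}\cdots L_{\l_s},\qquad \l_i=\f_i+\rho_i+w_i+r_i,\quad r_i\in t^{1/q_i}\C[[t^{1/q_i}]].
\end{equation}
By \eqref{prod}, its exponents are the conjugates of the $\f_i+\rho_i$. Each tail $L_{\l_i}\cdots L_{\l_s}$ is an ordered product for the corresponding tail of the list.

Write $Q=L_{\l_1}R$, and let $e$ be the class of $1$ in $V=\W/\W Q$. We identify the submodule $V_1=\W Re$ with $V_{\l_1}$ so that $Re=1$. The \emph{removable orders} of $Q$ are the elements of
\[
T(Q)=\{l>0:\ l=v(Rg)\text{ for some }g\in F_0(e)\text{ with }0\ne Rg\in V_1\}.
\]

\begin{Def}
Put $T_i=T(L_{\l_i}\cdots L_{\l_s})$. The product \eqref{nf} is \emph{reduced} if $\supp r_i\cap T_i=\varnothing$ for all $i$.
\end{Def}

\begin{Thm}\label{thm:main}
Consider operators with an arbitrary fixed spectrum.
\begin{enumerate}
\item Each of them is formally $\F$-equivalent to a product $PQ$, where $P$ has the form \eqref{ty} and $Q$ is a reduced ordered product.
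\item Two such operators $PQ$ and $\tilde P\tilde Q$ are formally $\F$-equivalent if and only if $P\sim\tilde P$ and $Q=\tilde Q$.
\item In a reduced product, $\supp r_i\subseteq G_i\cup J_i$. In particular, all factors have polynomial coefficients.
\item If all $J_i$ are empty, an ordered product is reduced if and only if $\supp r_i\subseteq G_i$ for all $i$. For $s\ge1$ the coefficients of the $r_i$ are then $\delta-s+1$ independent moduli.
\end{enumerate}
\end{Thm}

\begin{Ex}\label{ex:generic}
Let all $n$ polar parts be unramified, with the same pole order $\kappa\ge1$ and distinct leading coefficients. Then $N_i=\kappa(n-i)$ and $w_i=0$. Each formal class contains exactly one product of the factors
\[
t^\kappa(\eu-\f_i-\rho_i-r_i),\qquad r_i=\sum_{0<l<\kappa(n-i)}c_{il}t^l,\qquad i=1,\dots,n.
\]
There are $\kappa\binom n2-n+1$ moduli $c_{il}$.

For a ramified example take $n=2$ and $\f_1=t^{-3/2}$. The curve $C$ is a cusp, and the only modulus is the coefficient in $r_1=ct^{1/2}$.
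\end{Ex}

The proof occupies \S\S\ref{sec:lat}--\ref{sec:proof}, where all modules are purely irregular.

\subsection{Lattices in purely irregular modules}\label{sec:lat}
Every irreducible purely irregular module is isomorphic to some $V_\l$ with $\f\ne0$ \cite[Chapter 3]{PS}. On such a module $\eu$ multiplies the leading term by that of $\f$, and so is bijective. Hence $\eu$ is bijective on any purely irregular module.

\begin{Lem}\label{lem:sigma}
Let $e\in V$ be cyclic, $V\ne0$.
\begin{enumerate}
\item All vectors $\eu^je$, $j\in\Z$, are cyclic, and $F_j(e)=\L(\eu^{j-n+1}e)=\sum_{i\le j}\O\eu^ie$. In particular, $F_j(e)$ maps onto $F_j(\bar e)$ in any quotient.
\item There is a unique linear form $\sigma\colon F_0\to\C$ which vanishes on $F_{-1}+tF_0$ and has $\sigma(e)=1$. In any nonzero quotient, $\sigma(\bar f)=\sigma(f)$.
\item A vector $f\in F_0$ is cyclic with $\L(f)=\L(e)$ if and only if $\sigma(f)\ne0$.
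\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $g$ be cyclic. The coefficient of $\eu^0$ in its operator is invertible, so $\D_ng=\D_{n-1}\eu g$. Thus $\eu g$ is cyclic, and $F_j(\eu g)=F_{j+1}(g)$ for all $j$ by Lemma~\ref{lem:chain}(1). The vector $\eu^{-1}g$ is clearly cyclic too. This gives the first formula. The second follows because the chain is increasing.

(2) Apply Lemma~\ref{lem:chain}(1) to $\eu^{-n}e$. It shows that $F_0/F_{-1}\simeq\O/t^k\O$ with $k\ge1$, and that $e$ is a generator. Compatibility with quotients follows from (1).

(3) If $\sigma(f)=0$, then $\D_nf\subseteq F_{n-1}+tF_n\ne F_n$. Otherwise $f\in ae+F_{-1}$ with $a\in\O^\times$, whence $\eu^nf\in a\eu^ne+\D_{n-1}e$. So $\eu^nf=He$ with $H$ Fuchsian of order $n$. The coprimality condition of Lemma~\ref{lem:conj}(1) holds automatically. Therefore $f$ is cyclic and $F_{2n-1}(f)=\L(\eu^nf)=F_{2n-1}(e)$.
\end{proof}

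The next lemma shows that in an irreducible module these lattices have the same orders as principal ideals on the corresponding plane branch.

\begin{Lem}\label{lem:semigroup}
Let $\l$ have the polar part $\f\ne0$, with pole order $\kappa$ and semigroup $\G$. For $0\ne u\in V_\l$, the orders of the nonzero elements of $F_j(u)$ form the set $v(u)-j\kappa+\G$.
\end{Lem}

\begin{proof}
Let $q=q(\f)$. We have $F_j(u)=\D_{q-1}y$, where $y=\eu^{j-q+1}u$ has order $v(u)-j\kappa+(q-1)\kappa$. For $0\ne P\in\D_{q-1}$, formula \eqref{lead} gives $v(Py)=v(y)+w_\f(P)$. By \eqref{weight}, the numbers $w_\f(P)$ have the form
\begin{equation}\label{values}
c+\sum_{\psi\in\Psi}\bigl(\kappa(\psi)-\kappa(\f-\psi)\bigr),
\end{equation}
where $c\in\Z_{\ge0}$ and $\Psi$ is a Galois invariant multiset of fewer than $q$ polar parts. Every such number occurs: take $t^c$ times a product of operators $L_\psi$, one for each orbit in $\Psi$.

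Now take a nonzero commutative polynomial $p=a\prod(\xi-\xi_j)\in\O[\xi]$ of degree less than $q$. The polar parts $\psi_j$ of its roots form a multiset $\Psi$ as above. None of them equals $\f$, so $v(\f-\xi_j)=-\kappa(\f-\psi_j)$. The least order of a coefficient of $p$ is $c=v(a)-\sum\kappa(\psi_j)\ge0$. Thus $v(p(\f))$ equals \eqref{values}, and again all pairs $c,\Psi$ occur.

Since $1/\f$ is integral of degree $q$ over $\O$, the elements $\f^{1-q}p(\f)$ exhaust $\O[1/\f]\ssm\{0\}$. So the numbers \eqref{values} form the set $\G-(q-1)\kappa$.
\end{proof}

\subsection{Ordered factorization}

\begin{Lem}\label{lem:flag}
Let $Q$ be the operator of $e\in V$, with exponents listed as in \S\ref{sec:main}. Then $Q$ is an ordered product, with uniquely determined $\l_i$. The flag
\[
V_i=\W L_{\l_{i+1}}\cdots L_{\l_s}e,\qquad i=1,\dots,s,
\]
depends only on $\L(e)$.
\end{Lem}

\begin{proof}
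Put $\alpha=\f_s+\rho_s$. By the choice of the order, $\chi_{\f_s,Q}(\rho_s+x)$ vanishes at $x=0$ and at no $x>0$. By \eqref{lead}, the equation $Qu=0$ has a unique solution $u=1+\cdots$ in $V_\alpha$. By \eqref{unit}, this means that $Q=Q'L_{\l_s}$ for a unique $\l_s=\alpha+r_s$. The exponents of $Q'$ are represented by $\f_i+\rho_i+w_{\f_i}(L_{\l_s})$, $i<s$. This list is again properly ordered, and induction gives the first claim.

The submodule $V_{s-1}$ is the kernel of the homomorphism $\pi\colon V\to V_\alpha$, $e\mapsto u$. Up to a constant factor, $\pi$ is characterized by $v(\pi e)=0$. Let $\L(f)=\L(e)$. The operator of $f$ has the same spectrum by Theorem~\ref{thm:gauge}. Also $\L(\pi f)=\L(\pi e)$, so $v(\pi f)=0$ by Lemma~\ref{lem:semigroup}. Hence $f$ and $e$ define the same $V_{s-1}$. Since $\L(L_{\l_s}e)=\L(e)\cap V_{s-1}$, and likewise for $f$, we conclude by induction.
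\end{proof}

\subsection{The homological equation}
We return to the notation $Q=L_{\l_1}R$, $V_1=V_{\l_1}$, $Re=1$. The map $g\mapsto Rg$ plays the role of the homological operator.

\begin{Lem}\label{lem:homol}
As $g$ runs over the nonzero elements of $F_0(e)\cap V_1$, the number $l=v(g)+w_1$ runs over $N_1+\G_1$. We have $v(Rg)\ge l$, with equality if $l>0$ and $l\notin J_1$. Consequently,
\[
T_1\supseteq q_1^{-1}\N\ssm(G_1\cup J_1).
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:chain}(2), $F_0(e)\cap V_1=F_{-\ord R}(1)$. By Lemma~\ref{lem:semigroup}, its orders form the set $\kappa_1\ord R+\G_1$, and $\kappa_1\ord R+w_1=N_1$. For $g=t^{l-w_1}+\cdots$, formula \eqref{lead} reads
\[
Rg=\chi_{\f_1,R}(\rho_1+l)\,t^l+\cdots.
\]
The roots of $\chi_{\f_1,R}$ are the $\rho_j$ with $j>1$ and $\f_j=\f_1$.
\end{proof}

Call $Q$ \emph{rigid} if the only solutions $g\in F_0(e)$ of $Qg=0$ are the constant multiples of $e$. In this case all automorphisms of $\Cs_0(Q)$ are scalar.

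\begin{Lem}\label{lem:rigid}
If $s=1$, then $Q$ is rigid and $T_1=\G_1\ssm\{0\}$. If $s>1$ and $R$ is rigid, then all elements of $T_1$ are at least $N_1$. If in addition $J_1=\varnothing$, then $T_1=N_1+\G_1$ and $Q$ is rigid.
\end{Lem}

\begin{proof}
For $s=1$ we have $R=1$ and $\ker L_{\l_1}=\C$, and Lemma~\ref{lem:semigroup} applies.

Let $s>1$, so that $N_1>0$. Since $R$ is rigid, any $g\in F_0$ with $Rg\in V_1$ has the form $g=ce+g_1$, where $c\in\C$ and $g_1\in F_0\cap V_1$. Then $Rg=c+Rg_1$ and $v(Rg_1)\ge N_1$. Thus $v(Rg)>0$ forces $c=0$, and both claims about $T_1$ follow from Lemma~\ref{lem:homol}.

Suppose that $J_1=\varnothing$, $g\in F_0$ and $Qg=0$. Adding a multiple of $e$, we may assume $\sigma(g)\ne0$. Then $\L(g)=\L(e)$ and $Q$ is the operator of $g$, so $Rg\in V_1$ by Lemma~\ref{lem:flag}. As $L_{\l_1}Rg=0$, the series $Rg=c+Rg_1$ is constant. Hence $Rg_1=0$, and $g_1=0$ by Lemma~\ref{lem:homol}.
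\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Part (3) follows from Lemma~\ref{lem:homol} applied to the tails of $Q$. Part (4) follows from Lemma~\ref{lem:rigid} by descending induction on $i$, together with \eqref{delta}. By Proposition~\ref{prop:split}, Theorem~\ref{thm:gauge} and \eqref{ty}, parts (1) and (2) reduce to the following claim about a purely irregular module.

\emph{Among the operators of the vectors $f$ with $\L(f)=\L(e)$, exactly one is reduced.}

We use induction on $s$. All these vectors define the same submodule $V_1$, by Lemma~\ref{lem:flag}.

\subsubsection*{Existence}
If $s>1$, there is a vector $\bar f\in V/V_1$ with a reduced operator and $\L(\bar f)=\L(\bar e)$. By Lemma~\ref{lem:sigma} it lifts to $f\in F_0(e)$, and $\L(f)=\L(e)$ because $\sigma(f)=\sigma(\bar f)\ne0$. Replacing $e$ by $f$, we may assume that $R$ is reduced.

For each $l\in T_1$ choose $g_l\in F_0$ with $Rg_l=t^l+\cdots\in V_1$. By Lemma~\ref{lem:homol}, for all large $l$ we can take $g_l\in V_1$ with $v(g_l)=l-w_1$.

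We have $\sigma(g_l)=0$. Indeed, otherwise $\L(g_l)=\L(e)$, and the image of $g_l$ in $V/V_1$ is cyclic with the operator $R$. Lemma~\ref{lem:chain}(2) then gives $\L(Rg_l)=\L(1)$. This contradicts Lemma~\ref{lem:semigroup}, since $l>0$.

For arbitrary constants $c_l$ put
\[
f=e+\sum_{l\in T_1}c_lg_l,\qquad u=Rf=1+\sum_{l\in T_1}c_lRg_l,\qquad \mu=\l_1+tu'/u.
\]
The sums converge $t$-adically, $f\in F_0$ and $\sigma(f)=1$. Hence $\L(f)=\L(e)$, and the operator of $f$ is $L_\mu R$. For $l\in T_1$, the coefficient of $t^l$ in $\mu$ equals $lc_l$ plus a function of the $c_{l'}$ with $l'<l$. So we can choose the $c_l$ successively to make all these coefficients vanish.

In passing from $e$ to $f$, the lattice $F_0$, the operator $R$ and the function $v$ on $V_1$ do not change. Therefore $T(L_\mu R)=T_1$, and $L_\mu R$ is reduced.

\subsubsection*{Uniqueness}
Let $L_\l R$ and $L_\mu\tilde R$ be reduced operators of vectors $e,f$ with $\L(e)=\L(f)$. The induction hypothesis in $V/V_1$ gives $\tilde R=R$. The nonzero vector $Rf\in V_1=V_\l$ is annihilated by $L_\mu$. By \eqref{unit}, after multiplying $f$ by a constant we have
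\[
Rf=u=1+\cdots,\qquad tu'/u=\mu-\l.
\]
Suppose that $\mu\ne\l$. Then
\[
l=v(\mu-\l)=v(u-1)=v(R(f-e))
\]
belongs to $T(L_\l R)$, because $f-e\in F_0$. By symmetry it belongs to $T(L_\mu R)$. So neither $\l$ nor $\mu$ contains the monomial $t^l$, which contradicts the definition of $l$.\qed

\begin{Rem}\label{rem:single}
Given $L$ of order $n$, choose any conjugacy $L\to N$ of order $n$, and let $PQ$ be a normal form of $N$. Then $\Cs_0(PQ)\simeq\Cs_n(L)$, so $L\to PQ$ by Lemma~\ref{lem:conj}(2). Thus a single conjugacy brings any operator to the normal form, with the spectrum shifted by $n$.
\end{Rem}

\section{Existence of moduli}

\subsection{Invariants of Fuchsian operators}
A \emph{flag of type} $\mathbf m=(m_1,\dots,m_h)\in\N^h$ is a chain of $\C[[x]]$-modules
\[
0=Y_0\subset Y_1\subset\dots\subset Y_h,\qquad Y_i/Y_{i-1}\simeq\C[x]/(x^{m_i}).
\]
Divide the regular exponents into \emph{resonant groups}, their classes modulo $\Z$. If the distinct members of a group are $\beta_1<\dots<\beta_h$, its \emph{type} is the sequence of their multiplicities.

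The next statement combines Theorem~\ref{thm:gauge} with the known description of Fuchsian systems by the Levelt filtration, cf.~\cite{KR}. We include the short argument.

\begin{Prop}\label{prop:flags}
The classes of Fuchsian operators with a given spectrum correspond bijectively to the collections of isomorphism classes of flags, with one flag of the corresponding type for each resonant group.
\end{Prop}

\begin{proof}
By the Nakayama lemma, the pairs $\Cs_0(L)$ with $L$ Fuchsian and $\E(L)=p$ are exactly the pairs $(V,\L)$ with $\eu\L\subseteq\L$ and $\L/t\L\simeq\C[\eu]/(p)$. By Theorem~\ref{thm:gauge} we have to classify these pairs.

Let $Y^\beta\subset\L$ be the generalized eigenspace of $\eu$ with eigenvalue $\beta$. For large $N$ the map $\eu-\beta$ is bijective on $t^N\L$, so $Y^\beta$ maps isomorphically onto the generalized eigenspace in $\L/t^N\L$. Hence $Y^\beta/tY^{\beta-1}$ is the generalized eigenspace in $\L/t\L$. For each resonant group, the spaces $Y_i=t^{\beta_h-\beta_i}Y^{\beta_i}$ with $x=\eu-\beta_h$ therefore form a flag of the required type.

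These eigenspaces generate $\L$, again by the Nakayama lemma. Counting dimensions, we see that $(V,\L)$ is the direct sum, over the resonant groups, of the pairs
\[
\Bigl(\M\otimes_\C Y_h,\ \sum_i\O\,t^{\beta_i-\beta_h}Y_i\Bigr),\qquad \eu|_{Y_h}=\beta_h+x.
\]
Conversely, this formula produces a pair with any prescribed flags.
\end{proof}

\subsection{Spectra with finitely many classes}
Call a type \emph{small} if it satisfies two conditions:
\begin{itemize}
\item it cannot be cut into three consecutive blocks, each with sum at least $2$;
\item it is not of the form $(1,a,1,b,1)$ with $a,b\ge2$.
\end{itemize}

\begin{Thm}\label{thm:finite}
The operators with a given spectrum form finitely many formal $\F$-classes if and only if both of the following hold:
\begin{enumerate}
\item every resonant group of regular exponents has a small type;
\item the polar parts $\f_1,\dots,\f_s$ are distinct, and the curve \eqref{curve} is empty, smooth, or an ordinary node.
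\end{enumerate}
Otherwise there is a one-parameter family of pairwise inequivalent operators.
\end{Thm}

In particular, a Fuchsian spectrum of order at most five carries finitely many classes. In order six there are moduli, for instance for the Euler parts $\eu^2(\eu-1)^2(\eu-2)^2$ and $\eu(\eu-1)\cdots(\eu-5)$.

We first treat flags. For $\mathbf m=(1,\dots,1)$ the following lemma is Kashin's theorem. In general the problem differs from that of \cite{BB}, because our quotients $Y_i/Y_{i-1}$ are required to be cyclic.

\begin{Lem}\label{lem:small}
For a small type there are finitely many flags up to isomorphism. For any other type there is a one-parameter family of nonisomorphic flags.
\end{Lem}

\begin{proof}
Lift generators of the quotients $Y_i/Y_{i-1}$. This presents $Y_h$ as the cokernel of an upper triangular matrix $A$ over $\C[[x]]$ with the diagonal $x^{m_1},\dots,x^{m_h}$. Two such matrices give isomorphic flags if and only if
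\begin{equation}\label{uav}
UA=A'U'
\end{equation}
for invertible upper triangular $U=(u_{ij})$, $U'=(u'_{ij})$. These necessarily have the same diagonal $u_1,\dots,u_h$.

A cyclic module has exactly one submodule of each possible length. So merging $m_i,m_{i+1}$ into the single entry $m_i+m_{i+1}$ identifies flags of the merged type with those flags of type $\mathbf m$ for which $Y_{i+1}/Y_{i-1}$ is cyclic.

\emph{Types which are not small.} By merging, it suffices to treat $(a,b,c)$ and $(1,a,1,b,1)$ with $a,b,c\ge2$. For $\tau\in\C$ take, respectively,
\[
A_\tau=\begin{pmatrix}x^a&x&\tau\\&x^b&x\\&&x^c\end{pmatrix},\qquad
A_\tau=\begin{pmatrix}x&0&1&1&0\\&x^a&0&x&1\\&&x&0&\tau\\&&&x^b&0\\&&&&x\end{pmatrix}.
\]
Suppose that $UA_\tau=A_{\tau'}U'$. All congruences below are modulo $x$.

In the first case the entries $(1,2)$ and $(2,3)$, divided by $x$, give $u_1\equiv u_2\equiv u_3$. The entry $(1,3)$ gives $u_1\tau\equiv\tau'u_3$. Hence $\tau=\tau'$.

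In the second case the entries $(2,3)$, $(3,4)$, $(2,4)$, divided by $x$, give $u_{23}\equiv0$, $u'_{34}\equiv0$, $u_2\equiv u_4$. Then the entries $(1,3)$, $(1,4)$, $(2,5)$ give $u_1\equiv u_3$, $u_1\equiv u_4$, $u_2\equiv u_5$. Finally, $(3,5)$ gives $u_3\tau\equiv\tau'u_5$. Again $\tau=\tau'$.

\emph{Small types.} The shortest initial block with sum at least $2$ has the form $(a)$ or $(1,a)$. After two such blocks are removed from a small type, at most a single entry $1$ remains. So every small type is a subsequence of some $(1,a,1,b,1)$ with $a,b\ge1$. Merging preserves smallness, and we use induction on $h$.

By \eqref{uav}, we may add to a row a multiple of a lower row, and to a column a multiple of a column on its left. Working in the order of increasing $j-i$, we make each $A_{ij}$, $i<j$, a polynomial of degree less than $\min(m_i,m_j)$. If some $A_{i,i+1}(0)\ne0$, then $Y_{i+1}/Y_{i-1}$ is cyclic and the induction hypothesis applies. So assume that all $A_{i,i+1}$ are divisible by $x$. In particular, $A_{i,i+1}=0$ whenever $\min(m_i,m_{i+1})=1$.

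Consider the graph on $\{1,\dots,h\}$ with an edge $ij$ for each nonzero $A_{ij}$, $i<j$. If it is a forest, conjugation by a diagonal matrix turns all these entries into powers of $x$ of bounded degree. This leaves finitely many matrices. It remains to reach a forest in every case.

If $h\le2$, there is nothing to prove. If $h=3$, some $m_i$ equals $1$, so one of the edges $12$, $23$ is absent.

If $h=4$, the only possible edges are $13,14,24$ and, for the type $(1,a,b,1)$, also $23$. In the latter case, if $A_{13}\ne0$, we use the third column to cancel $A_{14}$. The other entries of the last column change by multiples of $x$, and we restore them using the last row. The only cycle is thus broken.

If $h=5$, at most one $m_i$ exceeds $1$. All entries above the diagonal are constant, and the possible edges are $13,14,15,24,25,35$. If $A_{24}\ne0$, we cancel $A_{14}$ using the second row, and restore $A_{12}=0$ using the first column. Now one of the edges $14$, $24$ is absent, so the only possible cycle is the triangle on $1,3,5$. If $A_{13}\ne0$, we cancel $A_{15}$ using the third column, and restore $A_{35}$ using the last row.
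\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Proposition~\ref{prop:split}, the two factors can be treated separately. Proposition~\ref{prop:flags} and Lemma~\ref{lem:small} give condition (1) for the Fuchsian factor.

Let $s\ge1$. If the $\f_i$ are distinct, all $J_i$ are empty, and the classes of the irregular factor are parametrized by $\C^{\delta-s+1}$. Since $\delta\ge s(s-1)/2$, this space is a point only for $(s,\delta)=(1,0)$ or $(2,1)$. These are the smooth germ and the node.

If two polar parts coincide, order the list so that $\f_{s-1}=\f_s$. Then $N_{s-1}\ge2\kappa_s>1/q_s$. Take $r_{s-1}=\tau t^{1/q_s}$ and all other $r_i=0$. By Lemma~\ref{lem:rigid} the tails $L_{\l_{s-1}}L_{\l_s}$ are reduced, hence inequivalent for different $\tau\in\C$. By Lemmas~\ref{lem:flag} and~\ref{lem:chain}(3), so are the full products.
\end{proof}

\begin{Rem}
For types which are not small, Proposition~\ref{prop:flags} gives a complete invariant but not a list of representatives. Such a list would include the classification of strictly triangular matrices of all sizes under triangular conjugacy.
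\end{Rem}

\section{Convergence and the Stokes phenomenon}\label{sec:conv}

Let $V$ be a formal module whose operators have exponents with the polar parts $\psi_1,\dots,\psi_n$, zeros and repetitions included. Put
\[
d=\sum_{i,j=1}^n\kappa(\psi_i-\psi_j).
\]
A \emph{marked module} is an analytic module $U$ together with an isomorphism $\iota\colon\hat U\to V$ of its formal completion onto $V$. We use two classical results.
\begin{itemize}
\item The Stokes multipliers identify the set of isomorphism classes of marked modules with $\C^d$. The group $\Aut V$ acts by changing the marking. It conjugates the Stokes matrices, and so fixes the origin. See \cite{BV} and \cite[Chapter 9]{PS}.
\item Every analytic module has a basis in which the matrix of $\eu$ has entries in $\C(t)$. This is Birkhoff's theorem, see \cite[Chapter 12]{PS}.
\end{itemize}

\begin{Thm}\label{thm:stokes}
Let $L$ be a formal operator, $V=\W/\W L$, and let $\mathscr A\subseteq\Aut V$ be the stabilizer of the companion lattice.
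\begin{enumerate}
\item The analytic $\F$-classes contained in the formal class of $L$ correspond bijectively to the orbits of $\mathscr A$ in $\C^d$.
\item If $L$ is purely irregular and all $J_i$ are empty, they correspond bijectively to the points of $\C^d$.
\item The formal class contains a single analytic class if and only if $\psi_1=\dots=\psi_n$.
\item Every analytic class contains an operator with polynomial coefficients.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Completion is a bijection between the lattices in $U$ and those in $\hat U$, and it commutes with $\L\mapsto\L^+$. Let $e\in V$ be the class of $1$. Given a marked module, choose $f\in U$ with $\iota f$ so close to $e$ in the $t$-adic topology that
\[
\eu^j(\iota f-e)\in t\L(e),\qquad j=0,\dots,n-1.
\]
Then $f$ is cyclic, and $\iota$ maps the completion of $\L(f)$ onto $\L(e)$. By Theorem~\ref{thm:gauge}, the operator of $f$ is formally equivalent to $L$ and has the same spectrum. By the same theorem, two operators obtained in this way are analytically equivalent if and only if the pairs $(U,\L(f))$ are isomorphic. This means that the marked modules lie in one $\mathscr A$-orbit.

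It remains to see that every class is obtained. Let $M$ be the operator of a vector $g$ in an analytic module $U$, and let $M$ be formally equivalent to $L$. By Theorem~\ref{thm:gauge}, some marking $\iota$ maps the completion of $F_{n-1+b}(g)$ onto $F_{n-1+a}(e)$, with $a,b\ge0$. For $f$ chosen as above we get $F_{n-1+a}(f)=F_{n-1+b}(g)$. So $M$ is analytically equivalent to the operator of $f$.

(2) By Lemmas~\ref{lem:flag} and~\ref{lem:rigid}, $L$ is rigid. Thus $\mathscr A$ consists of scalars, which act trivially.

(3) The origin is an orbit. It is the only one exactly when $d=0$.

(4) In the construction of (1), choose $f$ with Laurent polynomial coordinates in a Birkhoff basis. Then $f,\eu f,\dots,\eu^nf$ are linearly dependent over $\C(t)$.
\end{proof}

The case $\psi_1=\dots=\psi_n=0$ of part (3) recovers the coincidence of the formal and analytic classifications established in \cite{TY}. In particular, Proposition~\ref{prop:flags} and the Fuchsian case of Theorem~\ref{thm:finite} hold in the analytic category as well.

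\begin{Ex}
In Example~\ref{ex:generic} we have $d=\kappa n(n-1)$. The analytic classes with a given spectrum are therefore parametrized bijectively by $3\kappa\binom n2-n+1$ complex numbers.

For $n=2$, $\kappa=1$ there is one formal class, and there are two Stokes multipliers. When both are nonzero, the Weyl class depends only on their product. The $\F$-class determines each of them.
\end{Ex}

\end{document}
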